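\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\,{\rm d}}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\JJ}{\mathcal J}
\newcommand{\A}{\mathbb A}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Non-relativistic limit with shock waves]{Global non-relativistic limit of radiation hydrodynamics in the presence of shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The macroscopic model of a radiating gas is widely used to describe shock waves, but its derivation from radiation hydrodynamics has been justified only while the limit flow is smooth. We justify it for entropy solutions, globally in time. We treat plane flows of an inviscid gas coupled to the frequency-dependent transfer equation, in Lorentz invariant or semi-relativistic form; the P1 approximation is a special case. The gas data are small in $L^1\cap BV$, while the radiation data need be neither small nor prepared. We prove global existence, uniqueness, decay and $L^1$ stability, with constants independent of time and of the speed of light $c$. The $L^1$ distance to the limit flow is $O(c^{-1}+\min\{1,s\sqrt t\})$, where $s$ is an explicit shift of the sound speed, and the second term is sharp. In general the limit model is therefore valid exactly for $t\ll c^2$. For a monatomic gas in the Lorentz invariant model it remains valid for $t\ll c^4$.
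\end{abstract}

\keywords{Radiation hydrodynamics, transfer equation, non-relativistic limit, entropy solutions, $L^1$ stability}
\subjclass[2020]{35L65, 35Q31, 35B25, 85A25}
\maketitle

\section{Introduction and Main Results}

In a hot gas the photons transport a substantial part of the energy, so the fluid equations must be coupled with the equation of radiative transfer. For plane flows of an inviscid perfect gas the coupled system reads (\cite{MM,P})
\begin{align}
&\p_tn+\p_x(nu)=0,\label{a1}\\
&\p_tm+\p_x(mu+p)=-\e\iint\mu\,\mathcal S\dif\nu\dif\omega,\label{a2}\\
&\p_t\mathcal E+\p_x\big((\mathcal E+p)u\big)=-\iint\mathcal S\dif\nu\dif\omega,\label{a3}\\
&\e\p_tI+\mu\p_xI=\mathcal S.\label{a4}
\end{align}
Here $x\in\R$ and $\e=1/c$. The gas has density $\rho$, velocity $u$, temperature $\theta$, pressure $p=\rho\theta$ and adiabatic exponent $\gamma>1$. The intensity $I$ depends also on the direction cosine $\mu\in[-1,1]$ and the frequency $\nu>0$. With a parameter $\iota\in\{0,1\}$ we set
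\begin{gather*}
\Gamma=(1-\iota\e^2u^2)^{-1/2},\qquad \Lambda=\Gamma(1-\iota\e\mu u),\qquad n=\rho\Gamma,\\
m=\rho\Gamma^2u\Big(1+\frac{\iota\e^2\gamma\theta}{\gamma-1}\Big),\qquad
\mathcal E=\frac{\rho\Gamma^3u^2}{1+\Gamma}+\rho\theta\Big(\frac{\gamma\Gamma^2}{\gamma-1}-1\Big),\\
\mathcal S=\Lambda\sigma_a(\Lambda\nu,\rho,\theta)\big(B(\nu,\theta/\Lambda)-I\big)+\sigma_s(\nu,\rho,\theta)(I^\circ-I),
\end{gather*}
where $B(\nu,\theta)=\bar C\nu^3/(e^{\nu/\theta}-1)$ is the Planck function and $I^\circ=\int I\dif\omega(\mu)$. The physical angular measure is ${\rm d}\omega={\rm d}\mu/2$. We allow any even probability measure $\omega$ on $[-1,1]$ without an atom at $0$. This covers three models.
\begin{itemize}
\item For $\iota=1$ we always take $\sigma_s=0$. With ${\rm d}\omega={\rm d}\mu/2$ the system is then the Lorentz invariant one.
\item For $\iota=0$ it is the usual semi-relativistic model, in which a Newtonian gas absorbs, emits and scatters photons.
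\item Take $\iota=0$, $\omega=\frac12(\delta_1+\delta_{-1})$, $\sigma_a=1$, $\sigma_s=0$ and $\int B\dif\nu=\theta^4$. Writing $\int I\dif\nu=I_0+\mu I_1$, we obtain the Euler-P1 model of \cite{JLX}, whose radiation part is $\e\p_tI_0+\p_xI_1=\theta^4-I_0$, $\e\p_tI_1+\p_xI_0=-I_1$.
\end{itemize}

Formally putting $\e=0$ gives the classical Euler equations with a radiative heat flux:
\begin{equation}\label{lim}
\begin{aligned}
&\p_t\rho+\p_x(\rho u)=0,\qquad \p_t(\rho u)+\p_x(\rho u^2+p)=0,\\
&\p_t\mathcal E+\p_x\big((\mathcal E+p)u+q\big)=0,\qquad q=\iint\mu I\dif\nu\dif\omega,\qquad \mu\p_xI=\mathcal S.
\end{aligned}
\end{equation}
In the P1 case $q$ solves $-\p_x^2q+q+\p_x\theta^4=0$. This hyperbolic-elliptic system is the standard model for radiative shocks; see \cite{LCG,LMS,M,NPZ} and, for recent progress, \cite{CE}.

Jiang, Li and Xie \cite{JLX} proved the non-relativistic limit of the Navier-Stokes-Fourier-P1 model, for well-prepared data and on the life span of a smooth limit solution. They noted that their method also applies without viscosity. Further results with a smooth limit flow are in \cite{DN,FLN,MY}, and small global strong solutions of the viscous P1 model for fixed $c$ are constructed in \cite{DD,WXY}. In the presence of shocks, Rohde and Yong \cite{RY} justified the limit for a scalar model problem. Colombo and Guerra \cite{CG1} proved local-in-time well-posedness in $BV$ for the P1 case of \eqref{lim}. Global $BV$ solutions of balance laws with local sources are known under diagonal dominance (see \cite{AG}) and, for suitable data, under weaker dissipation by the work of Dafermos \cite{D1,D2}. To our knowledge, none of the available results derives \eqref{lim} for flows that contain shocks.

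In this paper we give such a derivation for all times, without the gray or the P1 approximation, and we determine the time scale on which \eqref{lim} is valid. We work near the equilibrium $(\rho,u,\theta,I)=(1,0,1,B(\nu,1))$. We assume that the opacities are smooth, that $\sigma_a\ge\sigma_0>0$ and $\sigma_s\ge0$, and that all their derivatives $(\nu\p_\nu)^i\p_\rho^j\p_\theta^l$, $i,j,l\ge0$, are bounded for $\nu>0$ and $(\rho,\theta)$ near $(1,1)$. Put
\[
U=\big(n-1,\ m,\ (\gamma-1)\mathcal E-n\big),\qquad f=\frac{I-B(\nu,1)}{\p_\theta B(\nu,1)},\qquad
\langle f\rangle=\iint f\,\p_\theta B(\nu,1)\dif\nu\dif\omega .
\]
Then \eqref{a1}--\eqref{a4} becomes
\begin{equation}\label{sys}
\p_tU+\p_xF^\e(U)=-M^\e Q^\e(U,f),\qquad \e\p_tf+\mu\p_xf=Q^\e(U,f),
\end{equation}
where $Q^\e=\mathcal S/\p_\theta B(\nu,1)$ and $M^\e Q=(0,\e\langle\mu Q\rangle,(\gamma-1)\langle Q\rangle)$. The flux $F^\e$ is smooth in $(\e^2,U)$ near $0$, and we normalize $F^\e(0)=0$. The case $\e=0$ is \eqref{lim}.

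For a function of $x$, let $\|\cdot\|$ be the $L^1(\R)$ norm and $[\,\cdot\,]$ the total variation. For radiation fields we set
\[
\|f\|=\big\langle\|f(\cdot,\mu,\nu)\|^2\big\rangle^{1/2},\qquad [f]=\big\langle[f(\cdot,\mu,\nu)]^2\big\rangle^{1/2}.
\]
In both cases $\tn{\cdot}=\|\cdot\|+[\,\cdot\,]$. An \emph{entropy solution} of $\p_tU+\p_xF^\e(U)=G$ is a weak solution $U\in C([0,T];L^1)$, with $[U(t)]$ bounded, such that
\[
\p_t\eta(U)+\p_x(u\eta(U))\le\nabla\eta(U)\cdot G,\qquad \eta=-n\log\big(\theta^{1/(\gamma-1)}/\rho\big).
\]
A \emph{solution} of \eqref{sys} consists of such a $U$ and a weak solution $f$ of the second equation, continuous in $t$ for $\|\cdot\|$ and bounded for $[\,\cdot\,]$. The initial data are $(U_0,f_0)$. For $\e=0$ there is no datum $f_0$, and terms containing it are omitted. We write $\sigma=\sigma_0/2$.

We first state the global well-posedness, uniformly in the speed of light.

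\begin{thm}\label{th1}
There are constants $\e_0,\delta_0,\delta_1,C>0$ such that, if $0\le\e\le\e_0$ and
\[
\delta:=\tn{U_0}+\e\tn{f_0}\le\delta_0,
\]
then \eqref{sys} has a global solution, and for all $t\ge0$
\begin{equation}\label{bd}
\begin{aligned}
&\|U(t)\|\le C\delta,&&\|f(t)\|\le C\delta+e^{-\sigma t/\e}\|f_0\|,\\
&[U(t)]\le C\delta(1+t)^{-1/2},\quad&&[f(t)]\le C\delta(1+t)^{-1/2}+e^{-\sigma t/\e}[f_0].
\end{aligned}
\end{equation}
It is the only solution with $\sup_t[U(t)]\le\delta_1$. Two such solutions satisfy
\begin{equation}\label{stab}
\sup_{t\ge0}\|U(t)-\tilde U(t)\|\le C\big(\|U_0-\tilde U_0\|+\e\|f_0-\tilde f_0\|\big).
\end{equation}
\end{thm}

The long-time error in the limit $\e\to0$ is governed by the sound speed $a_\e$ of gas and radiation in equilibrium. With $\beta=\langle1\rangle$ and $\chi=\int\mu^2\dif\omega$, it is given by
\begin{equation}\label{sound}
a_\e^2=\Big(1+\frac{(\gamma-1)(1+\e\chi\beta)(1+\iota\e\chi\beta)}{1+\e(\gamma-1)\beta}\Big)\Big(1+\frac{\iota\e^2\gamma}{\gamma-1}+\iota\e^3\chi\beta\Big)^{-1}.
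\end{equation}
Set
\[
s_\e=|a_\e-a_0|,\qquad \Theta_\e(t)=\min\{1,s_\e\sqrt t\}.
\]
Our main result is the following.

\begin{thm}\label{th2}
Let $0<\e\le\e_0$ and $\delta\le\delta_0$. Let $(U^\e,f^\e)$ be the solution of \eqref{sys} with data $(U_0,f_0)$, and $(U^0,f^0)$ the solution of \eqref{lim} with datum $U_0$. Put $\delta_\sharp=\delta+\|f_0\|$. Then for all $t\ge0$
\begin{align}
\|U^\e(t)-U^0(t)\|&\le C\e\delta_\sharp+C\delta\,\Theta_\e(t),\label{up}\\
\|f^\e(t)-f^0(t)\|&\le C(\e+e^{-\sigma t/\e})\delta_\sharp+C\delta\,\Theta_\e(t).\label{upf}
\end{align}
Moreover, there are constants $C_*,c_*>0$ with the following property. If
\[
\mathfrak m:=\max_\pm\Big|\int(1,\pm\sqrt\gamma,1)\cdot U_0\dif x\Big|\ge C_*\delta^2,
\]
then there is a time $t_*$, depending only on $U_0$, such that
\begin{equation}\label{low}
\|U^\e(t)-U^0(t)\|\ge c_*\mathfrak m\,\Theta_\e(t)-C\e\delta_\sharp\qquad\text{for all }t\ge t_*.
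\end{equation}
\end{thm}

\begin{rem}
Expanding \eqref{sound} gives
\[
a_\e-a_0=\frac{(\gamma-1)\beta}{2\sqrt\gamma}\big((1+\iota)\chi-(\gamma-1)\big)\e+O(\e^2).
\]
If $\gamma\ne1+(1+\iota)\chi$, the limit model is thus accurate in $L^1$ for $t\ll c^2$, and by \eqref{low} it fails for $t\gtrsim c^2$. In the Lorentz invariant model the exceptional exponent is $\gamma=5/3$. There the error is $O(1/c)$ up to $t\sim c^2$ and tends to zero for $t\ll c^4$. If $\iota=0$ and $\gamma=1+\chi$, then $s_\e=0$ and the error is $O(1/c)$ for all time.
\end{rem}

\begin{rem}
For fixed data, \eqref{up} bounds the $L^1$ error by a multiple of $\min\{1,\e\sqrt{1+t}\}$, while \eqref{bd} bounds the $L^\infty$ error by $C\delta(1+t)^{-1/2}$. Interpolation gives convergence uniformly in time:
\[
\sup_{t\ge0}\|U^\e(t)-U^0(t)\|_{L^p}=O\big(\e^{\min\{1/p,\,1-1/p\}}\big),\qquad1<p<\infty.
\]
Gas data that depend on $\e$ are handled by \eqref{stab}.
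\end{rem}

\begin{rem}
Any fixed $f_0$ with $\tn{f_0}<\infty$ is admissible once $c$ is large. On the other hand, our results are restricted to plane flows and to gas data that are small in both $L^1$ and $BV$. They do not include scattering in the Lorentz invariant case.
\end{rem}

Let us comment on the proof. Radiation damps only the temperature. In characteristic variables the damping matrix has rank one and is not diagonally dominant, so the usual estimates allow the total variation to grow exponentially. Dafermos \cite{D1} introduced a nonlocal change of unknown that redistributes weak damping among the characteristic fields. We apply a high-frequency version of his idea to the \emph{difference of two solutions}, where it creates an error that is only a measure. We show that this error is small in the sense of the hyperbolic semigroup, and insert the result in the Bressan-Liu-Yang functional \cite{BLY}. The outcome is an $L^1$ damping estimate, uniform in $c$. It gives the $BV$ bound when the two solutions are translates of each other, and it controls the non-relativistic limit when they have different $c$. At low frequencies we remove the fast variable exactly and use Green's function bounds. The combination of a damping estimate with such bounds is familiar for smooth solutions; see \cite{MZ,BHN}.

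\medskip
We now fix some notation and collect the known results that we use.

(1) Constants $C$ do not depend on $\e$, $t$ or the data. The thresholds $\e_0,\delta_0,\delta_1,\dots$ are decreased finitely many times. For $V\in L^1$ we have $\|V\|_{L^\infty}\le[V]$ and $[V]=\sup_{a}\|V(\cdot+a)-V\|/|a|$, and the supremum is the limit as $a\to0$. The last two facts also hold for radiation fields. The symbol $|\cdot|_*$ stands for either $\|\cdot\|$ or $[\,\cdot\,]$.

(2) For small $\e$ the system $\p_tV+\p_xF^\e(V)=0$ is strictly hyperbolic near $0$, the entropy $\eta$ is strictly convex, the outer fields are genuinely nonlinear, and the middle field is linearly degenerate. The system generates a semigroup $S_t=S_t^\e$ of entropy solutions, defined for all $V\in L^1$ with $[V]$ small, and $\|S_tV-V\|\le Ct[V]$; see \cite{BLY,B}. Let $\hat\lambda$ be a strict upper bound for the moduli of all wave speeds. By \cite[Theorem 9.2]{B}, for $a<y<b$,
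\begin{gather}
\int_{y-\hat\lambda h}^{y+\hat\lambda h}|S_hV-V^\sharp(h)|\dif x=o(h)\quad\text{as }h\downarrow0,\label{E1}\\
\int_{a+\hat\lambda h}^{b-\hat\lambda h}\big|S_hV-e^{-h\nabla F^\e(V(y))\p_x}V\big|\dif x\le Ch\,[V]_{(a,b)}^2.\label{E2}
\end{gather}
Here $V^\sharp$ is the Lax solution of the Riemann problem at $y$ with data $V(y\pm)$, and $[V]_{(a,b)}$ is the variation on $(a,b)$.

(3) The \emph{wave measures} of $V$ are three measures. The diffuse part of the $j$-th one is the $j$-th left eigenvector at $V$ applied to the diffuse part of $\p_xV$. Its atoms are the strengths of the $j$-waves that resolve the jumps of $V$. For two states $V,W$, let $q_j(V,W)$ be the parameters of the three Hugoniot curves that lead successively from $V$ to $W$. Colombo and Guerra \cite{CG2} extended the Glimm functional $\Upsilon$ and the functional of \cite{BLY} to all $L^1$ functions of small variation. The latter has the form
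\[
\Phi(V,W)=\sum_{j=1}^3\int|q_j(V,W)|\,\mathsf w_j\dif x,
\]
where $\mathsf w_j=\mathsf w_j^+(x)$ if $q_j\ge0$, $\mathsf w_j=\mathsf w_j^-(x)$ if $q_j<0$, and $1\le\mathsf w_j^\pm\le2$. The quantity $\Upsilon(V)$ is equivalent to $[V]$, $\Phi(V,W)$ is equivalent to $\|V-W\|$, and
\begin{equation}\label{mono}
\Upsilon(S_tV)\le\Upsilon(V),\qquad\Phi(S_tV,S_tW)\le\Phi(V,W).
\end{equation}
Both $\Upsilon$ and $\mathsf w_j^\pm-1$ are linear combinations of masses of the positive and negative parts of the wave measures, and of their pairwise products, on half-lines and other fixed sets. Adding $\varphi\in L^1$ to $V$ changes the wave measures by at most $C[\varphi]$ in total mass. Hence
\begin{equation}\label{wlip}
|\Upsilon(V+\varphi)-\Upsilon(V)|+\big\|\mathsf w_j^\pm(V+\varphi,W+\psi)-\mathsf w_j^\pm(V,W)\big\|_{L^\infty}\le C([\varphi]+[\psi]).
\end{equation}
The constants in (2) and (3) depend only on bounds for derivatives of the flux, on the gaps between the speeds and on the modulus of genuine nonlinearity. They are therefore uniform for $\e\le\e_0$.

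\medskip
Section \ref{S2} contains the local theory and the error system. In Section \ref{S3} we prove the uniform estimates and Theorem \ref{th1}. Theorem \ref{th2} is proved in Section \ref{S4}.

\section{Local existence and the error system}\label{S2}

Let $\mathcal H$ be the $L^2$ space of the measure $\langle\cdot\rangle$, let $\bar\sigma_{a},\bar\sigma_{s}$ be the opacities at $(\nu,1,1)$, and put $\bar h=1+\iota\e^2\gamma/(\gamma-1)$. Separating the linear terms, we write
\[
F^\e(U)=A^\e U+N_0^\e(U),\qquad Q^\e(U,f)=E^\e U-\LL f+N^\e(U,f),
\]
where, since $\iota\sigma_s=0$,
\[
A^\e=\begin{pmatrix}0&1/\bar h&0\\1&0&1\\0&(\gamma-1)/\bar h&0\end{pmatrix},\qquad
\begin{aligned}&\LL f=\bar\sigma_af+\bar\sigma_s(f-f^\circ),\\&E^\e U=\LL\big(U_3+\iota\e\mu U_2/\bar h\big).\end{aligned}
\]
The operator $\LL$ is bounded and self-adjoint on $\mathcal H$, and $\LL\ge\sigma_0$.

We have $N^\e=\mathsf b+\mathsf af+\mathsf a'f^\circ$, with coefficients depending on $(\e,U,\mu,\nu)$. At $U=0$, $\mathsf b$ vanishes to second order and $\mathsf a,\mathsf a'$ to first order. The derivatives of $\mathsf a,\mathsf a'$ in $(\e,U)$ are bounded, and those of $\mathsf b$ are bounded by $Ce^{\nu/3}\in\mathcal H$. For $[U],[\tilde U]$ small it follows that
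\begin{gather}
|N^\e(U,f)|_*+|\p_\e N^\e(U,f)|_*\le C[U]\big(|U|_*+|f|_*\big),\label{N1}\\
\|N^\e(U,f)-N^\e(\tilde U,\tilde f)\|\le C[U]\,\|f-\tilde f\|+C\big([U]+[\tilde U]+[\tilde f]\big)\|U-\tilde U\|.\label{N2}
\end{gather}
The same bounds hold for $N_0^\e$.

The matrix $A=A^0$ has eigenvalues $(\lambda_1,\lambda_2,\lambda_3)=(-\sqrt\gamma,0,\sqrt\gamma)$ and dual eigenvectors
\begin{gather*}
r_{1,3}=(1,\mp\sqrt\gamma,\gamma-1),\qquad r_2=(1,0,-1),\\
\ell_{1,3}=\tfrac1{2\gamma}(1,\mp\sqrt\gamma,1),\qquad \ell_2=\tfrac1\gamma(\gamma-1,0,-1).
\end{gather*}
In particular,
\begin{equation}\label{SK}
(\ell_j\cdot e_3)(r_j\cdot e_3)>0,\qquad j=1,2,3.
\end{equation}
The damping matrix is $\mathsf B=M^0E^0=(\gamma-1)\langle\bar\sigma_a\rangle e_3\otimes e_3$. By \eqref{SK} the numbers $d_j=\ell_j\mathsf Br_j$ are positive. Define $\mathsf C$ by $\ell_i\mathsf Cr_j=\ell_i\mathsf Br_j/(\lambda_i-\lambda_j)$ for $i\ne j$ and $\ell_j\mathsf Cr_j=0$. Then
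\begin{equation}\label{comm}
\mathsf B-(A\mathsf C-\mathsf CA)=\mathsf B_0:=\sum_jd_j\,r_j\otimes\ell_j .
\end{equation}

Free transport is an isometry for $|\cdot|_*$, and $f\mapsto f^\circ$ is a contraction. Thus $e^{-t\LL}$, and by Trotter's formula also $\TT(t)=e^{-t(\mu\p_x+\LL)}$, has norm at most $e^{-\sigma_0t}$. The solution of $(\e\p_t+\mu\p_x+\LL)f=\varphi$ is
\begin{equation}\label{duh}
f(t)=\TT(t/\e)f(0)+\frac1\e\int_0^t\TT\big((t-s)/\e\big)\varphi(s)\dif s
\end{equation}
for $\e>0$, and $f(t)=\int_0^\infty\TT(s)\varphi(t)\dif s$ for $\e=0$.

\begin{lem}\label{Lrad}
Let $U,\tilde U\in C([0,T];L^1)$ have variation at most $\delta_1$. For $\e=0$ the second equation of \eqref{sys} has a unique solution $f(t)=\mathcal R(U(t))$, and
\[
|\mathcal R(U)|_*\le C|U|_*,\qquad\|\mathcal R(U)-\mathcal R(\tilde U)\|\le C\|U-\tilde U\|.
\]
For $\e>0$ it has a unique solution for each datum with $\tn{f_0}<\infty$, and
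\begin{gather*}
|f(t)|_*\le e^{-\sigma t/\e}|f_0|_*+C\sup_{s\le t}|U(s)|_*,\\
\|(f-\tilde f)(t)\|\le e^{-\sigma t/\e}\|f_0-\tilde f_0\|+C\big(1+e^{-\sigma t/\e}[\tilde f_0]\big)\sup_{s\le t}\|(U-\tilde U)(s)\|.
\end{gather*}
\end{lem}

\begin{proof}
Take $\varphi=E^\e U+N^\e(U,f)$ in the formulas above. This is affine in $f$, with a linear part of norm $O(\delta_1)$, so iteration gives a unique solution. The bounds follow from \eqref{N1} and \eqref{N2}. For $\e>0$ we use Gronwall's inequality, which lowers the rate $\sigma_0$ only to $\sigma_0-C\delta_1>\sigma$.
\end{proof}

We next compare an entropy solution, shifted by a Lipschitz function, with the semigroup. For $z=0$, $G=0$ and $\e'=\e$ this is the uniqueness argument of Bressan and De Lellis \cite{BD}, which we adapt.

\begin{lem}\label{Ltan}
Let $0\le\e,\e'\le\e_0$. Let $V$ be an entropy solution of $\p_tV+\p_xF^{\e'}(V)=G$, with $[V(t)]$ small and $\tn{G(t)}$ bounded. Then for almost every $t$, and every Lipschitz function $z\in L^1$ with $[z]$ small,
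\begin{multline*}
\limsup_{h\downarrow0}\frac1h\big\|V(t+h)+z-S^\e_h(V(t)+z)-h\big(G(t)+A^\e\p_xz\big)\big\|\\
\le C\big([V(t)]+[z]\big)[z]+C|\e^2-\e'^2|\,[V(t)].
\end{multline*}
\end{lem}

\begin{proof}
By the equation, $V$ is Lipschitz in $t$ with values in $L^1$, and is $BV$ in $(t,x)$. Almost every $t$ is a Lebesgue point of $G(\cdot)\in L^1$ and of $[V(\cdot)]$. Also, for almost every $t$, each point $(t,x)$ is a point of approximate continuity or an approximate jump point of $V$ \cite[Theorem 3.78]{AFP}. Fix such a $t$, and let $\tau>0$.

Choose finitely many points $x_i$ so that $V(t)$ and $z$ have variation at most $\tau$ on each complementary open interval $\JJ_i$. Let $\mathcal C_i(h)=(x_i-\hat\lambda h,x_i+\hat\lambda h)$, and let $\JJ_i(h)$ be $\JJ_i$ with the closures of these intervals removed.

\emph{The intervals $\mathcal C_i(h)$.} As $h\downarrow0$, the functions $V(t+hs,x_i+hy)$ converge in $L^1_{\rm loc}$ to a function that is constant on either side of a line. They are uniformly Lipschitz in $s$ with values in $L^1$, so the convergence holds for each $s$. The limit is an entropy solution of the homogeneous system with Riemann data $V(t,x_i\pm)$. It is therefore a constant, a contact or an admissible shock, and so equals the Lax solution for the flux $F^{\e'}$.

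By \eqref{E1}, $S_h^\e(V(t)+z)-z$ agrees on $\mathcal C_i(h)$, up to $o(h)$ in $L^1$, with the Lax solution for the same data and the flux $F^\e(\cdot+z(x_i))$. Put $\pi_i=|z(x_i)|+|\e^2-\e'^2|$ and let $j_i$ be the size of the jump of $V(t)$ at $x_i$. The two Lax solutions have waves of size $O(j_i)$. Their speeds differ by $O(\pi_i)$ and their intermediate states by $O(\pi_ij_i)$. Hence $\mathcal C_i(h)$ contributes at most $C\pi_ij_i$ to the upper limit.

\emph{The intervals $\JJ_i(h)$.} Lower semicontinuity and the convergence just proved give
\[
\liminf_{s\downarrow0}[V(t+s)]_{\mathcal C_i(s)}\ge j_i,\qquad\liminf_{s\downarrow0}[V(t+s)]_{\JJ_i(s)}\ge[V(t)]_{\JJ_i}.
\]
The right-hand sides add up to $[V(t)]$. On a set of $s$ of density one at $0$ we have $[V(t+s)]\to[V(t)]$. On that set, therefore, $[V(t+s)]_{\JJ_i(s)}\to[V(t)]_{\JJ_i}$. Fixing $y_i\in\JJ_i$, we also get $|V(t+s)-V(t,y_i)|\le2\tau+o(1)$ on $\JJ_i(s)$.

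Let $A_i=\nabla F^{\e'}(V(t,y_i))$. Apply Duhamel's formula to
\[
\p_tV+A_i\p_xV=G-\p_x\big(F^{\e'}(V)-A_iV\big).
\]
For $s$ in the above set, the last term has mass at most $C\tau[V(t)]_{\JJ_i}+o(1)$ on $\JJ_i(s)$, and it has bounded mass for all $s$. Consequently
\[
\limsup_{h\downarrow0}\frac1h\int_{\JJ_i(h)}\big|V(t+h)-e^{-hA_i\p_x}V(t)-hG(t)\big|\dif x\le C\tau[V(t)]_{\JJ_i}.
\]
Let $\tilde A_i=\nabla F^\e(V(t,y_i)+z(y_i))$. By \eqref{E2} we may replace $S_h^\e(V(t)+z)$ on $\JJ_i(h)$ by $e^{-h\tilde A_i\p_x}(V(t)+z)$, at a cost $Ch\tau[V(t)+z]_{\JJ_i}$. Finally,
\[
\int_{\JJ_i(h)}\big|(e^{-hA_i\p_x}-e^{-h\tilde A_i\p_x})V(t)\big|\dif x\le Ch|A_i-\tilde A_i|\,[V(t)]_{\JJ_i},
\]
and $z-e^{-h\tilde A_i\p_x}z=h\tilde A_i\p_xz+o(h)$ in $L^1$. Here
\[
|A_i-\tilde A_i|\le C([z]+|\e^2-\e'^2|),\qquad|\tilde A_i-A^\e|\le C([V(t)]+[z]).
\]
Summing over $i$ and letting $\tau\to0$ proves the lemma.
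\end{proof}

The next lemma turns diagonal damping into $L^1$ decay. The use of $\Phi$ along a splitting scheme goes back to \cite{AG,CG1}. We need it for curves that solve the equation only approximately.

\begin{lem}\label{Lstab}
Let either $\mathsf D=0$ and $d=0$, or $\mathsf D=\mathsf B_0$ and $d=\min_jd_j$. For each $T_*\ge1$ there is $\delta_*>0$ with the following property. Let $t''-t'\le T_*$. For $i=1,2$, let $V_i:[t',t'']\to L^1$ be Lipschitz and let $G_i\in L^\infty(t',t'';L^1)$, with $[V_i(t)]\le\delta_*$ and $\int[G_i]\dif t\le\delta_*$. Put
\[
\Delta_i(t)=\limsup_{h\downarrow0}h^{-1}\|V_i(t+h)-S_hV_i(t)-hG_i(t)\|,\qquad X=G_1-G_2+\mathsf D(V_1-V_2).
\]
Then, with $C$ independent of $T_*$,
\[
\|(V_1-V_2)(t'')\|\le Ce^{-d(t''-t')/2}\|(V_1-V_2)(t')\|+CT_*\int_{t'}^{t''}\big(\|X\|+\Delta_1+\Delta_2\big)\dif t.
\]
\end{lem}

\begin{proof}
We first claim that, for small $h\ge0$ and functions of small variation,
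\begin{multline}\label{pert}
\Phi(V+\varphi,W+\psi)\le\Big(1-hd+Chd\,(\e+[V]+[W])+C[\varphi]+C[\psi]\Big)\Phi(V,W)\\
+C\|\varphi-\psi+h\mathsf D(V-W)\|.
\end{multline}
Write $q=\mathbf L(V,W)(W-V)$ with a smooth matrix $\mathbf L$. Up to $O(\e)$, the rows of $\mathbf L(0,0)$ are nonzero multiples of the $\ell_j$. Let $d_j'$ be the eigenvalues of $\mathsf D$. The new coordinates are then $q_j'=(1-hd_j')q_j+\xi_j$, with
\[
|\xi_j|\le C\big(hd(\e+[V]+[W])+[\varphi]+[\psi]\big)|q|+C|\varphi-\psi+h\mathsf D(V-W)|.
\]
Where $q_j'$ and $q_j$ select the same weight $\mathsf w_j^\pm$, we use \eqref{wlip}. Elsewhere $|q_j'|\le|\xi_j|$. In both cases
\[
|q_j'|\mathsf w_j'\le(1-hd)|q_j|\mathsf w_j+C([\varphi]+[\psi])|q_j|+C|\xi_j|,
\]
and integration gives \eqref{pert}.

Now let
\[
\zeta(t,h)=\sum_{i=1,2}\Big\|V_i(t+h)-S_hV_i(t)-\int_t^{t+h}G_i\dif s\Big\|.
\]
The quotient $\zeta/h$ is bounded. By Fatou's lemma the upper limit of $h^{-1}\int_{t'}^{t''-h}\zeta\dif t$ is at most $\int(\Delta_1+\Delta_2)\dif t$. Averaging over $t_0\in[t',t'+h)$, we find a grid $t_l=t_0+lh$ for which
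\[
\Omega:=\sum_l\zeta(t_l,h)\le\int_{t'}^{t''}(\Delta_1+\Delta_2)\dif t+o(1).
\]

Define the maps $\Psi_i^l(V)=S_hV+\int_{t_l}^{t_{l+1}}G_i\dif s$. By \eqref{mono} and \eqref{wlip}, their compositions keep variations of size $O(\delta_*)$. By \eqref{mono} and \eqref{pert} with $\mathsf D=0$ and $\varphi=\psi$, these compositions are uniformly Lipschitz in $L^1$. A telescoping sum then shows that the iterates $V_i^{l+1}=\Psi_i^l(V_i^l)$, $V_i^0=V_i(t_0)$, satisfy $\|V_i^l-V_i(t_l)\|\le C\Omega$.

Apply \eqref{pert} to $V=S_hV_1^l$ and $W=S_hV_2^l$. For $\e_0$ and $\delta_*$ small, the numbers $\Phi_l=\Phi(V_1^l,V_2^l)$ obey
\[
\Phi_{l+1}\le\Big(1-\frac{hd}2+C\int_{t_l}^{t_{l+1}}([G_1]+[G_2])\dif t\Big)\Phi_l+C\int_{t_l}^{t_{l+1}}\|X\|\dif t+Ch\Omega+O(h^2).
\]
Iterating and letting $h\to0$ completes the proof.
\end{proof}

\begin{prop}\label{Ploc}
There is $T_1\in(0,1]$, independent of $\e\in[0,\e_0]$, such that if $\tn{U_0}$ and $\tn{f_0}$ are finite and $[U_0]+\e[f_0]$ is small, then \eqref{sys} has a solution on $[0,T_1]$ with
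\[
|U(t)|_*\le C\big(|U_0|_*+\e|f_0|_*\big).
\]
It is unique among solutions with $[U(t)]\le\delta_1$, and \eqref{stab} holds on $[0,T_1]$.
\end{prop}

\begin{proof}
Suppose first that $G$ is given, with $\tn{G(t)}$ bounded and $\int[G]\dif t$ small. Consider the scheme $V^{l+1}=S_hV^l+\int_{lh}^{(l+1)h}G\dif s$, $V^0=U_0$, interpolated in time by $S_t$. By \eqref{mono}, \eqref{wlip} and \eqref{pert} with $W=\psi=0$, it satisfies
\begin{equation}\label{given}
|V(t)|_*\le C\Big(|U_0|_*+\int_0^{T_1}|G|_*\dif s\Big).
\end{equation}
It is also Lipschitz in time up to $O(h)$. By Helly's theorem a subsequence converges in $L^1_{\rm loc}$, uniformly in $t$. The weak formulation and the entropy inequality pass to the limit, because the quadratic terms from the source steps add up to $O(h)$. We obtain an entropy solution with source $G$ that satisfies \eqref{given}. Lemma \ref{Ltan} with $z=0$ and $\e'=\e$ shows that every entropy solution of small variation has $\Delta=0$ almost everywhere. By Lemma \ref{Lstab} with $\mathsf D=0$, it is unique and depends in a Lipschitz way on $(U_0,G)\in L^1\times L^1_{t,x}$.

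Now, given $V\in C([0,T_1];L^1)$, let $f$ be the radiation field from Lemma \ref{Lrad}, and let $U$ be the entropy solution with source $G=-M^\e Q^\e(V,f)$. Lemma \ref{Lrad}, \eqref{N1} and \eqref{N2} give
\begin{gather*}
\int_0^{T_1}|G|_*\dif t\le C\e|f_0|_*+CT_1\sup|V|_*,\\
\int_0^{T_1}\|G-\tilde G\|\dif t\le C\e\|f_0-\tilde f_0\|+C\big(T_1+\e[\tilde f_0]\big)\sup\|V-\tilde V\|.
\end{gather*}
For a large constant $C_1$ and small $T_1$, the map $V\mapsto U$ is thus a contraction on the closed set defined by the two bounds $\sup|V|_*\le C_1(|U_0|_*+\e|f_0|_*)$. The second inequality also gives uniqueness and \eqref{stab}.
\end{proof}

We can now derive the error system. Let $(U,f)$ solve \eqref{sys}, and let $(\tilde U,\tilde f)$ be a solution, in the same sense, of
\begin{equation}\label{tsys}
\p_t\tilde U+\p_xF^{\e'}(\tilde U)=-M^\e Q^\e(\tilde U,\tilde f)+R,\qquad\e\p_t\tilde f+\mu\p_x\tilde f=Q^\e(\tilde U,\tilde f).
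\end{equation}
Only two cases occur. In the \emph{unforced case}, $\e'=\e$ and $R=0$. In the \emph{forced case}, $\e=0$, $\e'\le\e_0$ and $\tn{R(t)}$ is bounded. Let $G,\tilde G$ be the right-hand sides of the two fluid equations, and set
\[
D=U-\tilde U,\qquad J=f-\tilde f,\qquad\varrho(t)=\|R(t)\|+|\e^2-\e'^2|\,[\tilde U(t)].
\]
With $N=N^\e(U,f)$ and $\tilde N=N^\e(\tilde U,\tilde f)$, we obtain
\begin{align}
&\p_tD+\p_x\big(F^\e(U)-F^{\e'}(\tilde U)\big)=G-\tilde G=-M^\e(E^\e D-\LL J+N-\tilde N)-R,\label{er1}\\
&(\e\p_t+\mu\p_x+\LL)J=E^\e D+N-\tilde N.\label{er2}
\end{align}

\section{Uniform estimates and proof of Theorem \ref{th1}}\label{S3}

For a solution on $[0,T]$, define
\[
\mathcal N(T)=\sup_{t\le T}\,(1+t)^{1/2}\big([U(t)]+[f(t)]\big).
\]
The key a priori estimate is the following.

\begin{prop}\label{Pkey}
There is $\delta_2>0$ such that, for $0\le\e\le\e_0$ and any $T$, two solutions of \eqref{sys} on $[0,T]$ with $\mathcal N(T),\tilde{\mathcal N}(T)\le\delta_2$ satisfy
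\begin{gather}
\sup_{t\le T}\big(\|D(t)\|+\|J(t)\|\big)\le C\big(\|D(0)\|+\|J(0)\|\big),\label{K1}\\
\mathcal N(T)\le C\big(\tn{U(0)}+\tn{f(0)}\big).\label{K2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th1}]
Proposition \ref{Ploc} and Lemma \ref{Lrad} give the assertions on $[0,T_1]$. Since $e^{-\sigma T_1/\e}\le C\e$, they also give
\[
\tn{U(T_1)}+\tn{f(T_1)}\le C\delta,\qquad\|D(T_1)\|+\|J(T_1)\|\le C\big(\|D(0)\|+\e\|J(0)\|\big).
\]
Take $T_1$ as the new origin of time. Suppose that the solution exists on $[0,T]$ with $\mathcal N(T)\le\delta_2$. Then $\mathcal N(T)\le C\delta$ by \eqref{K2}. By Proposition \ref{Ploc} and Lemma \ref{Lrad} the solution extends to $[0,T+T_1]$, with $\mathcal N(T+T_1)\le C\mathcal N(T)\le\delta_2$ if $\delta_0$ is small. By induction it is global and $\sup_T\mathcal N(T)\le C\delta$.

Now \eqref{K1} gives \eqref{stab} and, by comparison with the zero solution, the $L^1$ bounds in \eqref{bd}. Uniqueness follows by applying Proposition \ref{Ploc} on successive intervals.
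\end{proof}

To prove Proposition \ref{Pkey} we separate high and low frequencies. Fix an even function $\vartheta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $\kappa\ge1$, let $K$ and $P$ be the Fourier multipliers with symbols $\vartheta(k/\kappa)$ and $(1-\vartheta(k/\kappa))/(ik)$. The kernel of $P$ has the form $\mathsf p(\kappa x)$ with $\mathsf p\in L^1$ independent of $\kappa$. Hence, uniformly in $\kappa$,
\begin{equation}\label{KP}
\p_xP=1-K,\qquad|K\varphi|_*\le C|\varphi|_*,\qquad|P\varphi|_*\le C\kappa^{-1}|\varphi|_*,\qquad[P\varphi]\le C\|\varphi\|.
\end{equation}
For $\alpha\in\{0,\frac12\}$, write $\|\varphi\|_\alpha=\sup_{t\le T}(1+t)^\alpha\|\varphi(t)\|$. Below, $\mathcal I$ ranges over the subintervals of $[0,T]$ of length at most $1$.

\begin{lem}\label{Lhigh}
One can choose $\kappa$, and then $\e_0$ and $\delta_2$, so that the following holds for the error system \eqref{er1}--\eqref{er2}. Assume that $U,f,\tilde U,\tilde f$ have variation at most $\delta_2$ on $[0,T]$, and that $\sup_{\mathcal I}\int_{\mathcal I}[R]\dif t\le\delta_2$. Let $\alpha\in\{0,\frac12\}$, with $\alpha=0$ in the forced case. Then
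\[
\|D\|_\alpha+\|J\|_\alpha\le C\Big(\|D(0)\|+\|J(0)\|+\|KD\|_\alpha+\sup_{\mathcal I}\int_{\mathcal I}\varrho\dif t\Big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: the radiation error is of lower order.} Let $0<\mu_0<1$ and $\kappa\ge1/\mu_0$. Put
\[
Y=\mu^{-1}\mathbf 1_{|\mu|\ge\mu_0}E^\e PD.
\]
By \eqref{er2} and \eqref{KP},
\[
(\e\p_t+\mu\p_x+\LL)(J-Y)=\mathbf 1_{|\mu|<\mu_0}E^\e D+\mathbf 1_{|\mu|\ge\mu_0}E^\e KD+N-\tilde N-\LL Y-\e\p_tY.
\]
We have $\|Y\|\le C(\mu_0\kappa)^{-1}\|D\|$. If $\e>0$, we are in the unforced case, and \eqref{er1} gives $\|\p_tPD\|\le C(\|D\|+\|J\|)$. The solution operator \eqref{duh} is bounded for $\|\cdot\|_\alpha$, uniformly in $\e$, and so is its version for $\e=0$. Using \eqref{N2}, we obtain
\begin{equation}\label{H1}
\|J\|_\alpha\le C\big(\|D(0)\|+\|J(0)\|+\|KD\|_\alpha\big)+C\varsigma\big(\|D\|_\alpha+\|J\|_\alpha\big),
\end{equation}
where
\[
\varsigma=\omega(\{|\mu|<\mu_0\})^{1/2}+\frac{\kappa^{-1}+\e}{\mu_0}+\delta_2.
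\]
Since $\omega(\{0\})=0$, we can make $\varsigma$ arbitrarily small by choosing $\mu_0$, then $\kappa$, and then $\e_0$ and $\delta_2$.

\emph{Step 2: redistribution of the damping.} Set $Z=\mathsf CPD$. We apply Lemma \ref{Lstab} with $\mathsf D=\mathsf B_0$ to
\[
V_1=U,\quad G_1=G,\qquad V_2=\tilde U-Z,\quad G_2=\tilde G-A^\e\p_xZ-\p_tZ.
\]
By \eqref{er1} and \eqref{KP},
\begin{align*}
\p_xZ&=\mathsf C(1-K)D,\\
\p_tZ&=-\mathsf C(1-K)\big(F^\e(U)-F^\e(\tilde U)\big)-\mathsf CP\p_x(F^\e-F^{\e'})(\tilde U)+\mathsf CP(G-\tilde G).
\end{align*}
Thus $Z$ is Lipschitz in $x$ and $\p_tZ\in L^\infty(0,T;L^1)$. In particular, $Z$ is differentiable in $L^1$ for almost every $t$. Moreover $[Z]\le C\min\{\delta_2,\|D\|\}$, $[V_i]\le C\delta_2$, and $\int_{\mathcal I}[G_i]\dif t\le C\delta_2$. Lemma \ref{Ltan}, with $z=0$ for $V_1$ and $z=-Z(t)$ for $V_2$, yields
\[
\Delta_1=0,\qquad\Delta_2\le C\delta_2\|D\|+C\varrho\qquad\text{a.e.}
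\]

Next, up to terms whose $L^1$ norm is at most $C(\|KD\|+\|J\|+\varsigma\|D\|+\varrho)$, we have
\[
G-\tilde G\simeq-\mathsf BD,\qquad A^\e\p_xZ\simeq A\mathsf CD,\qquad\p_tZ\simeq-\mathsf CAD,\qquad V_1-V_2=D+Z\simeq D.
\]
By \eqref{comm} the leading terms of $X=G_1-G_2+\mathsf B_0(V_1-V_2)$ cancel, so $\|X\|$ obeys the same bound. For large $\kappa$, $\|D+Z\|$ is equivalent to $\|D\|$. Given $T_*\ge1$, we take $\delta_2$ so small that Lemma \ref{Lstab} applies. For $t'\le t\le t'+T_*$ it gives
\[
\|D(t)\|\le C_1e^{-d(t-t')/2}\|D(t')\|+CT_*\int_{t'}^t\big(\|KD\|+\|J\|+\varsigma\|D\|+\varrho\big)\dif s,
\]
where $C_1$ and $C$ do not depend on $T_*$, $\mu_0$ or $\kappa$.

Fix $T_*$ with $C_1e^{-dT_*/2}(1+T_*)^{1/2}\le\frac12$, and take $t'=\max\{0,t-T_*\}$. Multiplying by $(1+t)^\alpha$, taking the supremum and absorbing $\frac12\|D\|_\alpha$, we get
\[
\|D\|_\alpha\le C\Big(\|D(0)\|+\|KD\|_\alpha+\|J\|_\alpha+\varsigma\|D\|_\alpha+\sup_{\mathcal I}\int_{\mathcal I}\varrho\dif t\Big).
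\]
Together with \eqref{H1} this proves the lemma, once $\varsigma$ is small.
\end{proof}

From now on $\kappa$ is fixed, and constants may depend on it.

\begin{lem}\label{Llow}
For $0\le\e\le\e_0$ there are Fourier multipliers $\GG_i^\e(t)$, $i=0,1,2$, such that every solution of \eqref{sys} satisfies
\begin{multline}\label{rep}
KU(t)=\GG_0^\e(t)U(0)+\e\GG_1^\e(t)f(0)-\e\GG_1^\e(0)f(t)\\
-\int_0^t\p_x\Big(\GG_0^\e(t-s)N_0^\e(U)-\GG_2^\e(t-s)N^\e(U,f)\Big)\dif s.
\end{multline}
For $l=0,1,2$, their operator norms with respect to $|\cdot|_*$ obey
\begin{align}
\|\p_x^l\GG_i^\e(t)\|&\le C(1+t)^{-l/2},\label{G1}\\
\|\p_x^l(\GG_i^\e-\GG_i^0)(t)\|&\le C(1+t)^{-l/2}\big(\e+\Theta_\e(t)\big).\label{G2}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: removal of the fast variable.} Take the Fourier transform in $x$ and let $|k|\le2\kappa$. We look for a slow variable
\[
y=\hat U+\e\Pi\hat f,\qquad\Pi=M^\e+ik\Pi_1,
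\]
with $\Pi_1=\Pi_1(k,\e):\mathcal H\to\mathbb C^3$. From \eqref{sys},
\[
\p_ty=-ik\Big((A^\e-\Pi_1E^\e)\hat U+(\Pi_1\LL+\Pi\mu)\hat f+\hat N_0^\e-\Pi_1\hat N^\e\Big).
\]
Set $\A=A^\e-\Pi_1E^\e$, and require that
\begin{equation}\label{ric}
\Pi_1(\LL+ik\mu)=-M^\e\mu+\e\A(M^\e+ik\Pi_1).
\end{equation}
The operator $\LL+ik\mu$ has an inverse of norm at most $1/\sigma_0$. For small $\e$, the implicit function theorem therefore gives a solution of \eqref{ric} that is smooth in $(k,\e)$. With this choice,
\[
\p_ty+ik\A y=-ik(\hat N_0^\e-\Pi_1\hat N^\e).
\]
Duhamel's formula gives \eqref{rep}. The symbols of $\GG_0^\e,\GG_1^\e,\GG_2^\e$ are $\vartheta(k/\kappa)e^{-ikt\A}$ composed with $1,\Pi,\Pi_1$, respectively.

\emph{Step 2: the spectrum of $\A$.} Let $k=0$. Apply \eqref{ric} to $\LL^{-1}E^\e U=U_3+\iota\e\mu v$, where $v=U_2/\bar h$. We find that $\A(0,\e)$ maps
\[
\begin{pmatrix}U_1\\(\bar h+\iota\e^3\chi\beta)v\\(1+\e(\gamma-1)\beta)U_3\end{pmatrix}
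\quad\text{to}\quad
\begin{pmatrix}v\\U_1+(1+\e\chi\beta)U_3\\(\gamma-1)(1+\iota\e\chi\beta)v\end{pmatrix}.
\]
Its eigenvalues are therefore $(\lambda_1^\e,\lambda_2^\e,\lambda_3^\e)=(-a_\e,0,a_\e)$, with $a_\e$ as in \eqref{sound}.

Next let $\e=0$. Using $E^0U=U_3\,\LL1$ and $\langle\mu\rangle=0$, we get
\[
ik\A(k,0)=ikA+k^2\mathsf c(k)\,e_3\otimes e_3,\qquad\mathsf c(k)=(\gamma-1)\big\langle\mu(\LL+ik\mu)^{-1}\mu\big\rangle.
\]
Here $\operatorname{Re}\mathsf c(k)>0$ because $\LL\ge\sigma_0$, and $\mathsf c(0)$ is real. The matrix $\operatorname{diag}(1,1,(\gamma-1)^{-1})$ symmetrizes $A$, and no eigenvector of $A$ has zero third component. Hence, for $k\ne0$, all eigenvalues of $ik\A(k,0)$ have positive real part.

Near $(k,\e)=(0,0)$ the eigenvalues of $\A$ are simple. They have the form $\lambda_j^\e-ikb_j(k,\e)$, with smooth $b_j$ and smooth eigenprojections $\mathbb P_j$. By \eqref{SK},
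\[
b_j(0,0)=\mathsf c(0)(\ell_j\cdot e_3)(r_j\cdot e_3)>0.
\]
So there are $k_0,b_0>0$ such that, for $|k|\le k_0$ and small $\e$,
\begin{equation}\label{spec}
e^{-ikt\A}=\sum_je^{-ikt\lambda_j^\e}e^{-tk^2b_j(k,\e)}\mathbb P_j(k,\e),\qquad\operatorname{Re}b_j\ge b_0.
\end{equation}
On the compact set $k_0/2\le|k|\le2\kappa$, the matrix $e^{-ikt\A}$ and its derivatives in $(k,\e)$ decay exponentially in $t$, uniformly for small $\e$.

\emph{Step 3: kernel bounds.} By the Cauchy-Schwarz and Minkowski inequalities, the operator norms are bounded by the $L^1$ norms of the kernels, viewed as functions with values in a Hilbert space. For such a function $g$ we have Carlson's inequality
\[
\|g\|_{L^1}\le C\|\hat g\|_{L^2}^{1/2}\|\p_k\hat g\|_{L^2}^{1/2}.
\]
Split the symbols by a smooth cut-off between $k_0/2$ and $k_0$. The outer part and its $\e$-derivative have exponentially small kernels.

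In the inner part use \eqref{spec}, and leave out the factors $e^{-ikt\lambda_j^\e}$, which are translations. After multiplication by $k^l$, each remaining symbol has $L^2$ norm $O((1+t)^{-l/2-1/4})$, and its $k$-derivative has $L^2$ norm $O((1+t)^{-l/2+1/4})$. The same is true after one differentiation in $\e$. This proves \eqref{G1} for every $l\ge0$, and accounts for the term $\e$ in \eqref{G2}.

The translations for $\e$ and for $0$ differ by at most $s_\e t$. This contributes at most $Cs_\e t(1+t)^{-(l+1)/2}$, and also at most $C(1+t)^{-l/2}$. Thus \eqref{G2} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
We use repeatedly that
\begin{equation}\label{conv}
\int_0^t(1+t-s)^{-1/2}(1+s)^{-1/2}\dif s\le\pi.
\end{equation}
Subtract the identities \eqref{rep} for the two solutions. By \eqref{G1}, \eqref{N2} and \eqref{conv},
\[
\|KD\|_0\le C\big(\|D(0)\|+\|J(0)\|\big)+C(\e+\delta_2)\big(\|D\|_0+\|J\|_0\big).
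\]
Lemma \ref{Lhigh} with $\alpha=0$ then gives \eqref{K1}, after decreasing $\e_0$ and $\delta_2$. In particular,
\[
\|U\|_0+\|f\|_0\le C\big(\|U(0)\|+\|f(0)\|\big).
\]

Next apply Lemma \ref{Lhigh} with $\alpha=\frac12$ to $(U,f)$ and its translate by $a$. Dividing by $|a|$ and letting $a\to0$, we get
\[
\mathcal N(T)\le C\Big([U(0)]+[f(0)]+\sup_{t\le T}(1+t)^{1/2}[KU(t)]\Big).
\]
To estimate $[KU]$, differentiate \eqref{rep} in $x$. For $s\le t/2$ put both derivatives on $\GG_i^\e$. For $s\ge t/2$ put one of them on the nonlinear terms. By \eqref{G1} and \eqref{N1},
\begin{align*}
[KU(t)]\le{}&C(1+t)^{-1/2}\big(\|U(0)\|+\|f(0)\|\big)+C\e[f(t)]\\
&+C\delta_2\big(\|U\|_0+\|f\|_0\big)\int_0^{t/2}(1+t-s)^{-1}(1+s)^{-1/2}\dif s\\
&+C\delta_2\,\mathcal N(T)\int_{t/2}^t(1+t-s)^{-1/2}(1+s)^{-1}\dif s.
\end{align*}
Both integrals are $O((1+t)^{-1/2})$. Absorbing the term $C(\e+\delta_2)\mathcal N(T)$ gives \eqref{K2}.
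\end{proof}

\section{The non-relativistic limit and proof of Theorem \ref{th2}}\label{S4}

Both solutions satisfy \eqref{bd}. Put $D=U^0-U^\e$ and $g=f^\e-\mathcal R(U^\e)$.

\emph{Step 1: the initial layer.} We claim that
\begin{equation}\label{layer}
\|g(t)\|\le C\delta_\sharp\big(\e+e^{-\sigma t/\e}\big).
\end{equation}
Let $\varphi=\mathcal R(U^\e)$ and $\psi=(\mu\p_x+\LL)\varphi=E^0U^\e+N^0(U^\e,\varphi)$. The fluid equation and \eqref{bd} give $\|U^\e(t)-U^\e(s)\|\le C\delta_\sharp|t-s|$. By Lemma \ref{Lrad} and \eqref{N2}, the same bound holds for $\psi$. By \eqref{N1} and \eqref{N2},
\[
\|E^\e U^\e+N^\e(U^\e,f^\e)-\psi\|\le C\delta(\e+\|g\|).
\]
Now subtract the identity
\[
\varphi(t)=\TT(t/\e)\varphi(t)+\frac1\e\int_0^t\TT\big((t-s)/\e\big)\psi(t)\dif s
\]
from formula \eqref{duh} for $f^\e$. We obtain
\[
\|g(t)\|\le C\delta_\sharp\big(e^{-\sigma_0t/\e}+\e\big)+\frac{C\delta}\e\int_0^te^{-\sigma_0(t-s)/\e}\|g(s)\|\dif s,
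\]
and Gronwall's inequality gives \eqref{layer}. By Lemma \ref{Lrad},
\begin{equation}\label{ff}
\|f^\e-f^0\|\le\|g\|+C\|D\|.
\end{equation}

\emph{Step 2: high frequencies.} The pair $(U^\e,\varphi)$ solves \eqref{tsys} in the forced case, with flux $F^\e$ and
\[
R=M^0Q^0(U^\e,\varphi)-M^\e Q^\e(U^\e,f^\e).
\]
Here $\|R\|\le C(\e\delta+\|g\|)$ and $[R]\le C([U^\e]+[f^\e])$. Therefore \eqref{layer} and \eqref{bd} give
\[
\int_{\mathcal I}\varrho\dif t\le C\e\delta_\sharp,\qquad\int_{\mathcal I}[R]\dif t\le C\delta.
\]
The errors $D$ and $f^0-\varphi$ vanish at $t=0$. Lemma \ref{Lhigh} yields
\begin{equation}\label{hi}
\sup_{s\le t}\|D(s)\|\le C\sup_{s\le t}\|KD(s)\|+C\e\delta_\sharp.
\end{equation}

\emph{Step 3: low frequencies.} By \eqref{N1}, \eqref{N2}, \eqref{bd} and \eqref{ff}, at time $s$ we have
\begin{align*}
\|N^0(U^0,f^0)\|&\le C\delta^2(1+s)^{-1/2},\\
\|N^\e(U^\e,f^\e)-N^0(U^0,f^0)\|&\le C\delta(1+s)^{-1/2}\big(\e\delta+\|g\|+\|D\|\big),
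\end{align*}
and likewise for $N_0$. Subtract the identities \eqref{rep} for the two solutions.\begin{itemize}
\item The terms with $\GG_1^\e$ are $O(\e\delta_\sharp)$.
\item Where $\GG_i^0-\GG_i^\e$ acts on the nonlinear terms of the limit solution, we use \eqref{G2}, \eqref{conv} and the monotonicity of $\Theta_\e$.
\item Where $\GG_i^\e$ acts on the difference of the nonlinear terms, we use \eqref{G1}, \eqref{conv} and \eqref{layer}.
\end{itemize}
The result is
\begin{equation}\label{lo}
\big\|KD(t)-(\GG_0^0-\GG_0^\e)(t)U_0\big\|\le C\e\delta_\sharp+C\delta^2\Theta_\e(t)+C\delta\sup_{s\le t}\|D(s)\|.
\end{equation}
By \eqref{G2}, $\|(\GG_0^0-\GG_0^\e)(t)U_0\|\le C\delta(\e+\Theta_\e(t))$. For $\delta_0$ small, \eqref{hi} and \eqref{lo} therefore give
\[
\sup_{s\le t}\|D(s)\|\le C\e\delta_\sharp+C\delta\,\Theta_\e(t).
\]
This proves \eqref{up}. Estimate \eqref{upf} follows from \eqref{ff} and \eqref{layer}.

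\emph{Step 4: the lower bound.} We may assume that $s_\e>0$ and $\mathfrak m>0$. Inserting the last estimate into \eqref{lo}, we find for $|k|\le\kappa$ that
\begin{equation}\label{four}
\big|\hat D(t,k)-\big(e^{-ikt\A(k,0)}-e^{-ikt\A(k,\e)}\big)\hat U_0(k)\big|\le C\e\delta_\sharp+C\delta^2\Theta_\e(t).
\end{equation}
Choose $j\in\{1,3\}$ with $|\ell_j\cdot\hat U_0(0)|=\mathfrak m/(2\gamma)$. By continuity there is $t_*\ge\max\{1,k_0^{-2}\}$, depending only on $U_0$, such that
\[
|\mathbb P_j(k,0)\hat U_0(k)|\ge\frac{\mathfrak m}{4\gamma}\qquad\text{for }|k|\le t_*^{-1/2}.
\]
For $t\ge t_*$ take $k=\min\{t^{-1/2},(s_\e t)^{-1}\}$. Then $tk^2\le1$ and $kts_\e=\Theta_\e(t)\le1$. By \eqref{spec} and the smooth dependence of $b_j$ and $\mathbb P_j$ on $\e$,
\begin{multline*}
\mathbb P_j(k,0)\big(e^{-ikt\A(k,0)}-e^{-ikt\A(k,\e)}\big)\hat U_0(k)\\
=e^{-ikt\lambda_j^0-tk^2b_j(k,0)}\big(1-e^{\pm i\Theta_\e(t)}\big)\mathbb P_j(k,0)\hat U_0(k)+O(\e\delta).
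\end{multline*}
The first exponential is bounded away from zero, and $|1-e^{\pm i\Theta}|\ge\Theta/2$ for $0\le\Theta\le1$. Together with \eqref{four}, this gives a constant $c_*>0$ such that
\[
\|D(t)\|\ge|\hat D(t,k)|\ge\big(2c_*\mathfrak m-C\delta^2\big)\Theta_\e(t)-C\e\delta_\sharp.
\]
Taking $C_*=C/c_*$ proves \eqref{low} and completes the proof of Theorem \ref{th2}. \qed

\end{document}
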